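# Continuous-time open quantum walks in one dimension without weight matrices: an index formula for the folded Stieltjes transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** The folding trick expresses the Stieltjes transform of a continuous-time open quantum walk on $\mathbb Z$ through two half-line transforms. It has been applied when a weight matrix exists, and it decides recurrence only once its singularity at the origin is known. We determine the rank of this singularity for every stationary ergodic walk with invertible transitions satisfying a logarithmic moment condition. No weight matrix, commutation relation or irreducibility is required. The rank is the multiplicity of the zero Lyapunov exponent of the matrix-valued polynomials minus the dimension of the space of bounded solutions of their recurrence. This gives a necessary and sufficient recurrence criterion for every initial density. We also prove a strong law of large numbers and read off the velocities from the same polynomials.

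**Keywords:** Continuous-time open quantum walks. Matrix-valued polynomials. Stieltjes transform. Lyapunov exponents. Random environment.

## 1. Introduction

Open quantum walks [2] are random walks steered by an internal quantum state. Their continuous-time version (CTOQWs) was introduced in [20], and the recurrence theory of irreducible CTOQWs was developed in [3]. With nearest-neighbor jumps on $\mathbb Z$, they are quantum counterparts of birth-death processes.

Consider first a classical birth-death process with rates $p_n$ to the right and $q_n$ to the left. At spectral parameter zero, its Karlin–McGregor polynomials [15] solve
$$p_nf_{n+1}-(p_n+q_n)f_n+q_nf_{n-1}=0 .$$
For stationary ergodic rates, this recurrence has Lyapunov exponents $0$ and $\mathbf E\log(q_0/p_0)$. Solomon's criterion [23] says that the process is recurrent exactly when zero is a double exponent.

For CTOQWs, the main result of Loebens [18] is a folding formula, which adapts the discrete-time one of [9]. In the notation introduced below, its first block is
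$$\widehat\Lambda_{00}(\lambda)=S^+(\lambda)\big(I-\lceil A_{-1}\rceil S^-(\lambda)\lceil C_0\rceil S^+(\lambda)\big)^{-1},\tag{1.1}$$
where $S^\pm$ are the normalized Stieltjes transforms of two half-line weight matrices. The weights exist only under a symmetrizability condition, which an arbitrarily weak Hamiltonian can destroy (Section 7.2). Moreover, (1.1) leaves open what happens as $\lambda\downarrow0$. In [18] this limit is computed for particular qubit walks that are homogeneous up to one vertex.

Our main result describes this limit for stationary ergodic coefficients in any internal dimension $d$. This class includes constant, periodic, quasi-periodic and i.i.d. coefficients. At spectral parameter zero, let $c$ be the multiplicity of the zero Lyapunov exponent of the three-term recurrence, and let $h$ be the dimension of its space of bounded solutions. Theorem 6.3 states that
$$\dim\ker\big(I-\lceil A_{-1}\rceil S^-(0)\lceil C_0\rceil S^+(0)\big)=c-h,\tag{1.2}$$
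whether or not a weight exists. We also obtain:

* a recurrence criterion for each initial density (Theorem 6.4);
* a strong law of large numbers with at most $d$ possible velocities (Theorem 6.2);
* the nonzero velocities, as the reciprocal slopes of the Lyapunov exponents at $\lambda=0$ (Theorem 6.7).

The earlier explicit results for open quantum walks on the line that we know of assume homogeneity or a weight matrix. See [14, 17, 19] for recurrence, [5, 6] for limit theorems, and [8, 9] for weights. In particular, several velocities already occur for homogeneous reducible walks [6].

The closest classical results are Key's criterion by the two middle Lyapunov exponents [16] and the Bolthausen–Goldsheid criterion on a strip [4], which assumes irreducibility within layers. For strips, laws of large numbers via hitting times are in [12, 22], and the link between the speed and the Laplace transform of hitting times appears in [21]. We use the first-passage approach of these works, and Corollary 6.5 is the quantum form of Key's criterion. Without irreducibility that criterion fails (Section 7.1), and (1.2) replaces it. The averaging construction of a stationary state in Theorem 6.2 is familiar from the theory of ergodic quantum processes [10, 11], where the disorder is in time.

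Sections 2 and 3 fix the notation and the model. Section 4 studies the solutions of the three-term recurrence. Section 5 gives the folding formula without weights. Section 6 contains the main results and Section 7 the examples. The appendix states the ergodic theorems that we use.

## 2. General settings

Put $D=d^2$. Let $\mathsf M$ be the real $D$-dimensional space of Hermitian $d\times d$ matrices, with inner product $\operatorname{Tr}(xy)$. The operator norm and the Hilbert–Schmidt norm satisfy $\|x\|\le\|x\|_2\le\sqrt d\,\|x\|$. A *density* is a positive semidefinite matrix of trace one.

We write $\lceil A\rceil$ for the map $x\mapsto AxA^*$ on $\mathsf M$. Its complexification is the matrix $A\otimes\overline A$ used in [18]. Ranks and Lyapunov exponents are the same in both pictures.

If $\Psi$ is a positive, trace-nonincreasing map on $\mathsf M$, then $-\|x\|I\le x\le\|x\|I$ gives
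$$\|\Psi^*x\|\le\|\Psi^*I\|\,\|x\|\le\|x\|.\tag{2.1}$$
The singular values $\alpha_1\ge\dots\ge\alpha_D$ of any linear map $\Psi$ on $\mathsf M$ satisfy
$$\alpha_k(\Psi)=\max_{\dim Y=k}\ \min_{x\in Y,\,\|x\|_2=1}\|\Psi x\|_2=\min_{\dim Y<k}\ \max_{\|x\|_2=1}\operatorname{dist}_2(\Psi x,Y).\tag{2.2}$$

## 3. Continuous-time open quantum walks

Let $A_n,B_n,C_n$ and $H_n=H_n^*$, $n\in\mathbb Z$, be $d\times d$ matrices. **Throughout, these sequences are bounded and all $A_n,C_n$ are invertible.** Invertibility is also needed to define the polynomials of [18]. Put
$$G_n=-iH_n-\tfrac12(A_n^*A_n+B_n^*B_n+C_n^*C_n),\qquad \mathcal D_nx=G_nx+xG_n^*+B_nxB_n^*.$$
The CTOQW is the semigroup $\Lambda(t)=e^{t\mathcal L}$ generated by
$$(\mathcal L\rho)_n=\lceil A_{n-1}\rceil\rho_{n-1}+\mathcal D_n\rho_n+\lceil C_{n+1}\rceil\rho_{n+1}.$$
Vertex $0$ is **$\rho$-recurrent** if $\int_0^\infty\operatorname{Tr}(\Lambda_{00}(t)\rho)\,dt=\infty$, and **$\rho$-transient** otherwise.

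We use the quantum trajectory $(X_t,\rho_t)$ of [3, 20], leaving self-loops unobserved. Start at $n_0$ with density $\rho$. A path through $n_0,\dots,n_k$ with jump times $t_1<\dots<t_k\le t$ has probability density equal to the trace of
$$e^{(t-t_k)\mathcal D_{n_k}}\mathcal J_k\cdots e^{(t_2-t_1)\mathcal D_{n_1}}\mathcal J_1e^{t_1\mathcal D_{n_0}}\rho .\tag{3.1}$$
Here $\mathcal J_i$ is $\lceil A_{n_{i-1}}\rceil$ or $\lceil C_{n_{i-1}}\rceil$, according to the direction of the jump. The density $\rho_t$ is (3.1) divided by its trace, and $(X_t,\rho_t)$ is a strong Markov process.

Write $\mathbb P_{n,\rho}$ for its law, $\mathscr F_t$ for the filtration of $X$, and $T_m$ for the hitting time of $m$. Two facts follow from (3.1).

**(T1)** The law of $X$ is affine in $\rho$, and so is $\mathbb E_{n,\rho}[\rho_t;\Gamma]$ for $\Gamma\in\mathscr F_t$. Also $\mathbb P_{n,\rho}\le d\,\mathbb P_{n,I/d}$ on events determined by $X$, and $\mathbb E_{n,\rho}[\rho_t;X_t=m]=\Lambda_{mn}(t)\rho$.

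**(T2)** At vertex $n$, the jump rates are $\operatorname{Tr}(A_n\rho_tA_n^*)\ge\|A_n^{-1}\|^{-2}$ and $\operatorname{Tr}(C_n\rho_tC_n^*)\ge\|C_n^{-1}\|^{-2}$. Their sum is at most a constant $\kappa$, so the jumps can be realized by thinning a Poisson process of rate $\kappa$.

Let $\Gamma_\pm=\{X_t\to\pm\infty\}$, and let $\Gamma_0$ be the event that every vertex is visited at arbitrarily large times. By (T2), $\inf_\rho\mathbb P_{n,\rho}(T_m\le1)>0$ for all $m,n$. By the conditional Borel–Cantelli lemma, a path that visits one vertex at arbitrarily large times almost surely lies in $\Gamma_0$. Hence **exactly one of $\Gamma_+,\Gamma_0,\Gamma_-$ occurs almost surely.**

**Definition 3.1** (cf. [7]). An *enclosure* is a sequence $V=(V_n)$ of subspaces of $\mathbb C^d$ such that
$$A_nV_n\subset V_{n+1},\quad C_nV_n\subset V_{n-1},\quad B_nV_n\subset V_n,\quad G_nV_n\subset V_n .$$
We denote by $V(\rho)$ the smallest enclosure whose space at vertex $0$ contains the range of $\rho$. The walk is *irreducible* if its only enclosures are the zero one and the full one.

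By invertibility, $\dim V_n$ does not depend on $n$. A trajectory that starts in $V$ stays in $V$. Compressing the identity $G_n+G_n^*+A_n^*A_n+B_n^*B_n+C_n^*C_n=0$ to $V_n$ shows that the restricted coefficients again define a CTOQW. We call it the *walk on $V$*.

## 4. Matrix-valued polynomials and harmonic sequences

The polynomials $Q^1_n,Q^2_n$ of [18] solve
$$-xQ_n(x)=Q_{n+1}(x)\lceil A_n\rceil+Q_n(x)\mathcal D_n+Q_{n-1}(x)\lceil C_n\rceil,$$
with $(Q_{-1},Q_0)=(0,I)$ and $(I,0)$ respectively. They exist whether or not they are orthogonal. For $\lambda\ge0$, the sequences $f_n=Q^1_n(-\lambda)^*f_0+Q^2_n(-\lambda)^*f_{-1}$ are exactly the $\mathsf M$-valued solutions of
$$A_n^*f_{n+1}A_n+\mathcal D_n^*f_n+C_n^*f_{n-1}C_n=\lambda f_n,\qquad n\in\mathbb Z.\tag{4.1}$$
This is the equation $\mathcal L^*f=\lambda f$, and its solution space has dimension $2D$. By (T1) and Dynkin's formula, $e^{-\lambda t}\operatorname{Tr}(\rho_tf_{X_t})$ is a martingale when stopped on leaving a finite interval.

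Solutions with $\lambda=0$ are called *harmonic*. The constant sequence $I$ is harmonic. The compression of a harmonic sequence to an enclosure $V$ is harmonic for the walk on $V$.

**Lemma 4.1.** *If $f$ is harmonic and $f_n\ge0$ for all $n$, then $(\ker f_n)$ is an enclosure.*

*Proof.* Let $f_ny=0$. The quadratic form of (4.1) at $y$ is
$$\langle A_ny,f_{n+1}A_ny\rangle+\langle B_ny,f_nB_ny\rangle+\langle C_ny,f_{n-1}C_ny\rangle=0.$$
Hence $f_{n+1}A_ny=f_nB_ny=f_{n-1}C_ny=0$. Applying (4.1) to $y$ now gives $f_nG_ny=0$. ∎

Let $\mathcal H^b$ be the space of bounded harmonic sequences, with norm $\|f\|_\infty=\sup_n\|f_n\|$. For $f\in\mathcal H^b$, the martingale limit $M^f=\lim_t\operatorname{Tr}(\rho_tf_{X_t})$ exists, and $\operatorname{Tr}(\rho f_n)=\mathbb E_{n,\rho}M^f$.

An *invariant event* is an event determined by $X$ and unchanged by time shifts. For such an event $\Gamma$, let $\mathcal H^\Gamma$ consist of the $f\in\mathcal H^b$ for which $M^f=0$ almost surely outside $\Gamma$, under every $\mathbb P_{n,\rho}$.

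**Lemma 4.2.** *For $f\in\mathcal H^b$ and an invariant event $\Gamma$, the formula*
$$\operatorname{Tr}(\rho f^\Gamma_n)=\mathbb E_{n,\rho}[M^f;\Gamma]$$
*defines $f^\Gamma\in\mathcal H^\Gamma$, and $M^{f^\Gamma}=M^f1_\Gamma$. Consequently $\mathcal H^{\Gamma\cup\Gamma'}=\mathcal H^\Gamma\oplus\mathcal H^{\Gamma'}$ for disjoint invariant events.*

*Proof.* For $\Gamma\in\mathscr F_t$, the right side equals $\mathbb E_{n,\rho}[\operatorname{Tr}(\rho_tf_{X_t});\Gamma]$, which is affine in $\rho$ by (T1). By the monotone class theorem it is affine for every $\Gamma$. So it defines matrices $f_n^\Gamma$ of norm at most $\|f\|_\infty$.

For invariant $\Gamma$, the Markov property gives $\operatorname{Tr}(\rho_tf^\Gamma_{X_t})=\mathbb E[M^f1_\Gamma\mid\mathscr F_t]$. Taking expectations gives $e^{t\mathcal L^*}f^\Gamma=f^\Gamma$, so $f^\Gamma$ is harmonic. Letting $t\to\infty$ identifies $M^{f^\Gamma}$. The direct sum follows because the limits $M^f$ determine $f$. ∎

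We write $P^\Gamma=I^\Gamma$, so that $\mathbb P_{n,\rho}(\Gamma)=\operatorname{Tr}(\rho P^\Gamma_n)$. We also put
$$h_\varepsilon=\dim\mathcal H^{\Gamma_\varepsilon}\quad(\varepsilon=+,0,-),\qquad h=\dim\mathcal H^b=h_++h_0+h_- .$$
Note that $h_\varepsilon=0$ if and only if $\Gamma_\varepsilon$ is null for every initial condition.

The first-passage maps are
$$\mathcal F_n(\lambda)\rho=\mathbb E_{n,\rho}[e^{-\lambda T_{n+1}}\rho_{T_{n+1}};T_{n+1}<\infty],\qquad \mathcal K_n(\lambda)\rho=\mathbb E_{n,\rho}[e^{-\lambda T_{n-1}}\rho_{T_{n-1}};T_{n-1}<\infty].$$
By (3.1) they extend to positive, trace-nonincreasing linear maps. They are continuous in $\lambda\ge0$. For $\lambda>0$, compactness of the set of densities gives $\|\mathcal F_n^*I\|<1$ and $\|\mathcal K_n^*I\|<1$. For $N>n$, the strong Markov property gives
$$\operatorname{Tr}(\rho\,\mathcal F_n^*\cdots\mathcal F_{N-1}^*x)=\mathbb E_{n,\rho}[e^{-\lambda T_N}\operatorname{Tr}(\rho_{T_N}x);T_N<\infty].\tag{4.2}$$
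Define
$$\mathcal H_F(\lambda)=\{f: f_n=\mathcal F_n^*f_{n+1}\ \forall n\},\qquad \mathcal H_K(\lambda)=\{f: f_n=\mathcal K_n^*f_{n-1}\ \forall n\},$$
and write $\mathcal H_F,\mathcal H_K$ when $\lambda=0$. By (2.1), $\|f_n\|$ is nondecreasing in $n$ on the first space and nonincreasing on the second.

**Lemma 4.3.** *Let $\lambda\ge0$.*

1. *The maps $\mathcal F_n,\mathcal K_n$ are invertible. The spaces $\mathcal H_F(\lambda),\mathcal H_K(\lambda)$ are $D$-dimensional spaces of solutions of (4.1).*
2. *A solution tending to $0$ at $-\infty$ belongs to $\mathcal H_F(\lambda)$. A solution tending to $0$ at $+\infty$ belongs to $\mathcal H_K(\lambda)$.*
3. *$\mathcal H_F\cap\mathcal H^b=\mathcal H^{\Gamma_+\cup\Gamma_0}$, $\ \mathcal H_K\cap\mathcal H^b=\mathcal H^{\Gamma_-\cup\Gamma_0}$ and $\mathcal H_F\cap\mathcal H_K=\mathcal H^{\Gamma_0}$.*

*Proof.* By reflection it suffices to treat $\mathcal F$.

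(1) By (T2), $e^{t\mathcal D_n}$ decays exponentially. Conditioning on the first jump gives $\mathcal F_n=(\lceil A_n\rceil+\mathcal F_n\mathcal F_{n-1}\lceil C_n\rceil)(\lambda-\mathcal D_n)^{-1}$, that is,
$$\mathcal F_n\big(\lambda-\mathcal D_n-\mathcal F_{n-1}\lceil C_n\rceil\big)=\lceil A_n\rceil.\tag{4.3}$$
So $\mathcal F_n$ is invertible, and $f\mapsto f_0$ is a bijection from $\mathcal H_F(\lambda)$ onto $\mathsf M$. Applying the adjoint of (4.3) to $f_{n+1}$ gives (4.1).

(2) Stop the martingale at $T_{n+1}\wedge T_{-N}$. The event $\{T_{-N}<T_{n+1}\}$ contributes at most $\|f_{-N}\|$ in absolute value. Letting $N\to\infty$ gives $f_n=\mathcal F_n^*f_{n+1}$.

(3) For $f\in\mathcal H^b$, (4.2) at $\lambda=0$ reads
$$\operatorname{Tr}(\rho\,\mathcal F_n^*\cdots\mathcal F_{N-1}^*f_N)=\mathbb E_{n,\rho}[M^f;T_N<\infty].$$
The events $\{T_N<\infty\}$ decrease to $\Gamma_+\cup\Gamma_0$, up to a null set. If $f\in\mathcal H^{\Gamma_+\cup\Gamma_0}$, the right side is $\operatorname{Tr}(\rho f_n)$, so $f\in\mathcal H_F$. If $f\in\mathcal H_F$, letting $N\to\infty$ gives $f=f^{\Gamma_+\cup\Gamma_0}$. Finally, elements of $\mathcal H_F\cap\mathcal H_K$ have constant norm. They are therefore bounded, and the third identity follows from the first two. ∎

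## 5. Walks on $\mathbb Z$: the folding trick without weights

For $\lambda>0$ let $\widehat\Lambda_{mn}(\lambda)=\int_0^\infty e^{-\lambda t}\Lambda_{mn}(t)\,dt$. Let $\mathcal L^+$ and $\mathcal L^-$ be the truncations of the block matrix $\mathcal L$ to $n\ge0$ and $n\le-1$. Define
$$S^+(\lambda)=[(\lambda-\mathcal L^+)^{-1}]_{00},\qquad S^-(\lambda)=[(\lambda-\mathcal L^-)^{-1}]_{-1,-1}.$$
When the weights $W_\pm$ of [18] exist, $S^\pm(\lambda)=(\int dW_\pm)^{-1}\int(x+\lambda)^{-1}dW_\pm(x)$.

The map $S^+$ is the Laplace transform of the contributions (3.1) of paths from $0$ to $0$ that avoid $-1$. A first passage to $-1$ is such a path followed by one jump. The same applies on the left, so
$$\mathcal K_0=\lceil C_0\rceil S^+,\qquad \mathcal F_{-1}=\lceil A_{-1}\rceil S^-.$$
By Lemma 4.3, $S^\pm$ therefore have finite, invertible limits at $\lambda=0$. Put
$$\mathcal N(\lambda)=\mathcal F_{-1}\mathcal K_0=\lceil A_{-1}\rceil S^-\lceil C_0\rceil S^+ .$$
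Identity (5.1) below is a standard renewal decomposition (compare [9, 13]). It contains the four folding identities of [18].

**Proposition 5.1.** *For $\lambda>0$,*
$$\begin{bmatrix}\widehat\Lambda_{00}&\widehat\Lambda_{0,-1}\\ \widehat\Lambda_{-1,0}&\widehat\Lambda_{-1,-1}\end{bmatrix}=\begin{bmatrix}S^+&0\\0&S^-\end{bmatrix}\begin{bmatrix}I&-\lceil A_{-1}\rceil S^-\\-\lceil C_0\rceil S^+&I\end{bmatrix}^{-1}.\tag{5.1}$$
*Moreover, $\dim\ker(I-\mathcal N(0))=h_0$. As $\lambda\downarrow0$, exactly $h_0$ singular values of $\widehat\Lambda_{00}(\lambda)$ tend to infinity, and the others stay bounded.*

*Proof.* Paths that cross the edge $\{-1,0\}$ exactly $k$ times contribute
$$\begin{bmatrix}S^+&0\\0&S^-\end{bmatrix}\begin{bmatrix}0&\mathcal F_{-1}\\ \mathcal K_0&0\end{bmatrix}^k .$$
The sum over $k$ converges by (2.1) and gives (5.1).

Take $\lambda=0$. A harmonic sequence is determined by $(f_{-1},f_0)$. So it belongs to $\mathcal H_F\cap\mathcal H_K$ if and only if $f_{-1}=\mathcal F_{-1}^*f_0$ and $f_0=\mathcal K_0^*f_{-1}$. Thus $\ker(I-\mathcal N(0)^*)$ is isomorphic to $\mathcal H_F\cap\mathcal H_K$, which has dimension $h_0$.

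Finally, $\widehat\Lambda_{00}(\lambda)^{-1}=(I-\mathcal N(\lambda))S^+(\lambda)^{-1}$ converges to a matrix of corank $h_0$. ∎

**Proposition 5.2.** *The following are equivalent:*

1. *vertex $0$ is $\rho$-recurrent;*
2. *$\mathbb P_{0,\rho}(\Gamma_0)>0$;*
3. *some density $\xi$ supported in $V(\rho)_0$ satisfies $\mathcal N(0)\xi=\xi$.*

*Any density fixed by $\mathcal N(0)$ has $\mathbb P_{0,\xi}(\Gamma_0)=1$. If the three conditions fail, then $V(\rho)\subset\ker P^{\Gamma_0}$.*

*Proof.* The number $a_k=\operatorname{Tr}(\mathcal N(0)^k\rho)$ is the probability of completing $k$ round trips from $0$ to $-1$ and back. It decreases to $\mathbb P_{0,\rho}(\Gamma_0)$. This proves the assertion about fixed densities. If (2) fails, Lemma 4.1 gives $V(\rho)\subset\ker P^{\Gamma_0}$, so (3) fails. If (2) holds, any limit point of the Cesàro means of $\mathcal N(0)^k\rho$ is a nonzero positive fixed point supported in $V(\rho)_0$, so (3) holds.

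The mean time spent at $0$ before $T_{-1}$ lies between two positive constants, uniformly in the initial density. By (5.1) and monotone convergence, (1) is therefore equivalent to $\sum a_k=\infty$. So (2) implies (1).

Conversely, suppose $a_k\to0$. By the Cayley–Hamilton theorem, the shifts of $(a_k)$ span a finite-dimensional space of null sequences. Powers of the shift tend to zero on this space, so its spectral radius there is less than one. Hence $\sum a_k<\infty$. ∎

## 6. Ergodic walks on $\mathbb Z$: the index formula

Let $\theta$ be an invertible, ergodic, measure-preserving map of a complete probability space $(\Omega,\mathbf P)$. From now on,
$$(A_n,B_n,C_n,H_n)(\omega)=(A,B,C,H)(\theta^n\omega),$$
where $A,B,C,H$ are bounded and measurable, and $A,C$ are invertible. All statements hold for $\mathbf P$-almost every $\omega$, **simultaneously for all initial densities**. The dimensions of the solution spaces defined above are $\theta$-invariant, hence constant.

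An enclosure is *stationary* if $V_n(\omega)=V_0(\theta^n\omega)$ with $V_0$ measurable. After a measurable choice of orthonormal bases, the walk on a stationary enclosure is again of the above form.

### 6.1. Bounded solutions and the law of large numbers

**Lemma 6.1.** *Let $f$ belong to $\mathcal H^{\Gamma_+\cup\Gamma_0}$ or to $\mathcal H^{\Gamma_-\cup\Gamma_0}$, with $\|f\|_\infty=1$. Then $\|f_n\|=1$ for every $n$. Moreover, at least one of $\ker(I-f)$ and $\ker(I+f)$ is a nonzero enclosure.*

*Proof.* Consider the first space and assume it is nonzero. On its compact unit sphere, $\|f_n\|$ increases to $1$ as $n\to\infty$, by Lemma 4.3(3). Let $\delta_n$ be the minimum of $\|f_n\|$ over this sphere. Dini's theorem gives $\delta_n\to1$. Since $\delta_n=\delta_0\circ\theta^n$ has the same law for every $n$, we get $\delta_n=1$ almost surely. The second space is treated by reflection.

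Both $I-f$ and $I+f$ are nonnegative and harmonic, and one of them is singular at vertex $0$. Lemma 4.1 completes the proof. ∎

**Theorem 6.2.** *The limit $v=\lim_{t\to\infty}X_t/t$ exists almost surely, and $v=0$ on $\Gamma_0$. There are $q\le d$ distinct deterministic pairs $(\varepsilon_j,v_j)\in\{+,0,-\}\times\mathbb R$ such that, almost surely, one of the events*
$$\Delta_j=\Gamma_{\varepsilon_j}\cap\{v=v_j\},\qquad j=1,\dots,q,$$
*occurs. The spaces $V^j=\ker(I-P^{\Delta_j})$ are nonzero, mutually orthogonal, stationary enclosures.*

We call the $\Delta_j$ the *regimes* of the walk. A walk started in $V^j$ follows regime $\Delta_j$ almost surely.

*Proof. Step 1: a stationary state.* Take $\lambda=0$ and put
$$\sigma_N=\frac1N\sum_{k=0}^{N-1}\mathcal F_{-1}\cdots\mathcal F_{-k}(I/d).$$
These are positive matrices of trace at most one, and $\mathcal F_0\sigma_N-\sigma_N\circ\theta=O(1/N)$ uniformly in $\omega$. A weak limit point $\sigma$ in $L^2(\Omega;\mathsf M)$ therefore satisfies $\sigma\ge0$ and $\mathcal F_0\sigma=\sigma\circ\theta$. Since $\operatorname{Tr}\sigma\circ\theta\le\operatorname{Tr}\sigma$, ergodicity shows that $\operatorname{Tr}\sigma$ is a constant $m$.

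Let $\Gamma\subset\Gamma_+\cup\Gamma_0$ be an invariant event that is also unchanged by spatial translations. Then $P^\Gamma\in\mathcal H_F$ and $P_n^\Gamma=P_0^\Gamma\circ\theta^n$. Hence $\mathbf E\operatorname{Tr}(\sigma_NP_0^\Gamma)=d^{-1}\mathbf E\operatorname{Tr}P_0^\Gamma$ for every $N$, and so
$$\mathbf E\operatorname{Tr}(\sigma P^\Gamma_0)=d^{-1}\,\mathbf E\operatorname{Tr}P_0^\Gamma.\tag{6.1}$$

*Step 2: hitting times.* Let $\Gamma$ be the part of $\Gamma_+\cup\Gamma_0$ on which $T_n/n$ has no limit in $(0,\infty]$ as $n\to\infty$. We show that $P^\Gamma=0$. If $m=0$, this follows from (6.1).

If $m>0$, consider the averaged law $\int\mathbb P^\omega_{0,\sigma(\omega)/m}\,\mathbf P(d\omega)$. Under it, every $T_n$ with $n\geq0$ is finite, because $\mathcal F_{n-1}\cdots\mathcal F_0\sigma=\sigma\circ\theta^n$ has trace $m$. The mean density at time $T_1$ is $\sigma(\theta\omega)/m$. By the strong Markov property and (T1), the positive sequence $(T_{n+1}-T_n)_{n\ge0}$ is stationary. Birkhoff's theorem shows that the left side of (6.1) vanishes. Thus $P^\Gamma=0$.

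*Step 3: the position.* Suppose $T_n/n\to\tau<\infty$. Let $\nu$ be the Poisson process of (T2). For $T_n\le t<T_{n+1}$,
$$0\le n-X_t\le\nu(T_{n+1})-\nu(T_n)=o(n),$$
because $\nu(T_n)/n\to\kappa\tau$. Hence $X_t/t\to1/\tau>0$, which cannot happen on $\Gamma_0$. If instead $\tau=\infty$, then $\limsup X_t/t\le0$. These facts and their mirror images show that $v$ exists on each of $\Gamma_+,\Gamma_0,\Gamma_-$, and that it vanishes on $\Gamma_0$.

*Step 4: finitely many regimes.* Let $\Gamma$ be an invariant event contained in one of the $\Gamma_\varepsilon$, with $P^\Gamma\ne0$. Since $M^{P^\Gamma}=1_\Gamma$, we have $\|P^\Gamma\|_\infty=1$. By Lemma 6.1, $\ker(I-P^\Gamma)$ is a nonzero enclosure. For disjoint events these enclosures are orthogonal, because $P^\Gamma+P^{\Gamma'}\le I$. So there are at most $d$ disjoint events of this kind.

It follows that the law of the pair (type $\varepsilon$, velocity $v$) under $\mathbb P_{0,I/d}$ has at most $d$ points in its support. For each rational interval $J$, the condition $P^{\Gamma_\varepsilon\cap\{v\in J\}}=0$ is $\theta$-invariant. By Lemma 6.1 it can be tested at vertex $0$. Hence the support is deterministic and carries the law of the pair for every initial condition. The $V^j$ are stationary because the $\Delta_j$ are translation invariant. ∎

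### 6.2. The singularity at the origin

In the rest of the paper we also assume
$$\mathbf E\log^+\|A^{-1}\|+\mathbf E\log^+\|C^{-1}\|<\infty.\tag{6.2}$$
This condition passes to the walk on any stationary enclosure. Oseledets' theorem (Theorem 8.1) applies to the transfer matrices $(f_{n-1},f_n)\mapsto(f_n,f_{n+1})$ of (4.1). Denote their Lyapunov exponents by
$$\gamma_1(\lambda)\ge\dots\ge\gamma_{2D}(\lambda).$$
These are the growth rates of the polynomials at $x=-\lambda$.

At $\lambda=0$, let $s,c,u$ be the numbers of negative, zero and positive exponents. Let $E^s,E^c,E^u$ be the corresponding spaces of harmonic sequences. Thus $E^c$ consists of the *subexponential* harmonic sequences, those with $\|f_n\|\le e^{o(|n|)}$ in both directions.

**Theorem 6.3 (index formula).** *We have*
$$\dim\ker\big(I-\lceil A_{-1}\rceil S^-(0)\lceil C_0\rceil S^+(0)\big)=h_0=c-h,$$
$$h_+=h+s-D,\qquad h_-=h+u-D.$$
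*In particular, exactly $c-h$ singular values of the folded transform (1.1) diverge as $\lambda\downarrow0$, and*
$$s-u=h_+-h_-.\tag{6.3}$$
*Vertex $0$ is $\rho$-transient for every $\rho$ if and only if $c=h$. The event $\Gamma_0$ has probability one for every $\rho$ if and only if $c=2h$.*

*Proof.* Elements of $E^u$ tend to zero at $-\infty$, and elements of $\mathcal H_F$ are bounded at $-\infty$. By Lemma 4.3(2) and Theorem 8.1,
$$E^u\subset\mathcal H_F\subset E^u\oplus E^c .$$
Therefore $Z=\mathcal H_F\cap E^c$ has dimension $D-u$. It contains $\mathcal H_F\cap\mathcal H^b$. We claim that every element of $Z$ is bounded.

Assume $Z\neq0$ and fix a Lebesgue measure on $Z$. The sets $U_n=\{f\in Z:\|f_n\|\le1\}$ are convex bodies, since $f\mapsto f_n$ is injective on $\mathcal H_F$. They satisfy $U_{n+1}\subset U_n$. The numbers
$$\varphi_n=\log\frac{\operatorname{vol}U_n}{\operatorname{vol}U_{n+1}}\ge0$$
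do not depend on the normalization of the measure, so $\varphi_n=\varphi_0\circ\theta^n$.

Every vector in a basis of $Z$ grows subexponentially. Hence $U_n\supset e^{-o(n)}U_0$, and $\varphi_0+\dots+\varphi_{n-1}=o(n)$. Birkhoff's theorem forces $\varphi_0=0$ almost surely. Nested convex bodies of equal volume coincide, so $U_n=U_0$ for all $n\in\mathbb Z$. This proves the claim.

By Lemma 4.3(3), and by the same argument for $\mathcal H_K$,
$$D-u=h_++h_0,\qquad D-s=h_-+h_0.$$
Adding these identities gives $c=2D-s-u=h+h_0$. The formulas for $h_\pm$ follow from $h=h_++h_0+h_-$. The remaining assertions follow from Propositions 5.1 and 5.2, and from the fact that each $P^{\Gamma_\varepsilon}$ has constant norm. ∎

### 6.3. Recurrence for a given initial density

The *index* of a stationary enclosure $W$ is the number $s-u$ computed for the walk on $W$. A nonzero stationary enclosure is *minimal* if it contains no smaller nonzero stationary enclosure. Every nonzero stationary enclosure contains a minimal one.

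Let $R$ be the sum of the minimal stationary enclosures of index zero. Precisely, $R$ is a finite sum of such enclosures with the largest possible dimension, so it contains each of them almost surely. If there are none, $R=0$.

**Theorem 6.4.** *For every density $\rho$, the following are equivalent:*

1. *vertex $0$ is $\rho$-recurrent;*
2. *$V(\rho)_0\cap R_0\ne\{0\}$;*
3. *some subexponential harmonic sequence has an unbounded compression to $V(\rho)$.*

*Proof.* By Theorem 6.2, the walk on a minimal stationary enclosure has a single regime. By (6.3), its type is $+$, $0$ or $-$ according as the index is positive, zero or negative. Put $V^{\rm rec}=\ker(I-P^{\Gamma_0})$. Then $R\subset V^{\rm rec}$, and $R$ contains every minimal stationary enclosure inside $V^{\rm rec}$.

*If (1) fails, then (2) and (3) fail.* By Proposition 5.2, $V(\rho)$ lies in the stationary enclosure $W=\ker P^{\Gamma_0}$. This is orthogonal to $V^{\rm rec}$, so (2) fails. The walk on $W$ has $h_0=0$, hence $c=h$. So all its subexponential harmonic sequences are bounded, and (3) fails.

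Now assume (1), and let $\xi$ be the fixed density given by Proposition 5.2.

*Proof of (3).* On harmonic sequences define
$$J(f)=\operatorname{Tr}(\xi f_0)-\operatorname{Tr}\big((\mathcal K_0\xi)f_{-1}\big).$$
This functional is nonzero, since $(f_{-1},f_0)$ is arbitrary. It vanishes on $\mathcal H_K$ by definition, and on $\mathcal H_F$ because $\mathcal F_{-1}\mathcal K_0\xi=\xi$. Hence it vanishes on $E^s\oplus E^u$, and $J(f)\ne0$ for some $f\in E^c$.

The value $J(f)$ depends only on the compression of $f$ to $V(\rho)$. Suppose this compression were bounded. By Lemmas 4.2 and 4.3(3), applied to the walk on $V(\rho)$, it would belong to the space $\mathcal H_F+\mathcal H_K$ of that walk. This would give $J(f)=0$, a contradiction.

*Proof of (2).* Since $\mathbb P_{0,\xi}(\Gamma_0)=1$, the density $\xi$ is supported in $V^{\rm rec}_0$. We work with the walk on $V^{\rm rec}$. Let $\Pi_n$ be the orthogonal projection onto $V_n^{\rm rec}\ominus R_n$.

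The sequence $e^{t\mathcal L^*}\Pi$ lies between $0$ and $I$ and vanishes on the enclosure $R$. Thus $e^{t\mathcal L^*}\Pi\le\Pi$. It therefore decreases, as $t\to\infty$, to a stationary harmonic sequence $g$ with $0\le g\le\Pi$. If $g\ne0$, Lemma 6.1 shows that $\ker(\|g\|_\infty I-g)$ is a nonzero stationary enclosure orthogonal to $R$. It would contain a minimal one, which is impossible. So $g=0$.

Consequently the bounded nonnegative supermartingale $\operatorname{Tr}(\rho_t\Pi_{X_t})$ tends to zero almost surely. Under $\mathbb P_{0,\xi}$, its mean at the end of the $k$-th round trip is $\operatorname{Tr}(\Pi_0\,\mathcal N(0)^k\xi)=\operatorname{Tr}(\Pi_0\xi)$. Letting $k\to\infty$ gives $\operatorname{Tr}(\Pi_0\xi)=0$. So $\xi$ is supported in $V(\rho)_0\cap R_0$. ∎

**Corollary 6.5.** *Suppose the walk is almost surely irreducible, and put $\chi=\gamma_D(0)+\gamma_{D+1}(0)$. For every initial density:*

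* *if $\chi<0$, then $X_t\to+\infty$ almost surely;*
* *if $\chi>0$, then $X_t\to-\infty$ almost surely;*
* *if $\chi=0$, then $\Gamma_0$ occurs almost surely.*

*Vertex $0$ is recurrent exactly in the last case.*

*Proof.* There is one regime, so Lemma 6.1 applies to all of $\mathcal H^b$. By irreducibility, $\mathcal H^b=\mathbb RI$ and $h=1$. For a regime of type $+$, $-$ or $0$, Theorem 6.3 gives respectively
$$(s,c,u)=(D,1,D-1),\quad(D-1,1,D),\quad(D-1,2,D-1).$$
These are the three stated signs of $\chi$. ∎

The two half-lines in the folding formula may also come from different environments.

**Corollary 6.6.** *Let $N\ge1$. Suppose that the coefficients for $n\ge N$ and for $n\le-N$ are typical realizations of two irreducible ergodic families satisfying (6.2), with numbers $\chi_+$ and $\chi_-$. The remaining coefficients are arbitrary, with $A_n,C_n$ invertible. If $\chi_-\le0\le\chi_+$, then vertex $0$ is $\rho$-recurrent for every $\rho$. Otherwise it is $\rho$-transient for every $\rho$.*

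*Proof.* The map $\mathcal K_n$ depends only on the coefficients at vertices $\ge n$. If $\chi_+\ge0$, then $\mathcal K_n(0)$ preserves the trace for $n\ge N$, by Corollary 6.5. So $\Gamma_+$ is null. Likewise $\Gamma_-$ is null if $\chi_-\le0$. Proposition 5.2 gives the first assertion.

Let $\chi_+<0$. For the ergodic walk on the right, put $b_{m,n}=\max_\rho\mathbb P_{n,\rho}(T_m<\infty)$. Then $b_{-k,0}\to0$ by Corollary 6.5 and (T1). The variable $b_{N,N+k}$ has the same law as $b_{-k,0}$, so almost surely $b_{N,n}<1$ for some $n>N$. This number is the same for the glued walk, which reaches $n$ from $0$ with positive probability. Hence $\mathbb P_{0,\xi}(\Gamma_0)<1$ for every $\xi$, and Proposition 5.2 gives transience. The case $\chi_->0$ is symmetric. ∎

### 6.4. Velocities from the polynomials

**Theorem 6.7.** *For $\lambda>0$, exactly $D$ exponents are positive and $D$ are negative. Each of the $2D$ limits*
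$$\lim_{\lambda\downarrow0}\frac{\lambda}{\gamma_i(\lambda)}$$
*exists. The nonzero limits are exactly the nonzero velocities $v_j$ of Theorem 6.2, and $v_j$ appears $\dim\mathcal H^{\Delta_j}$ times.*

*Proof.* For $\lambda>0$ we have $\mathbf E\log\|\mathcal F_0^*I\|<0$. By (2.1) and Birkhoff's theorem, elements of $\mathcal H_F(\lambda)$ decay exponentially at $-\infty$. With Lemma 4.3(2), this shows that $\mathcal H_F(\lambda)$ is the sum of the Oseledets spaces with positive exponent. Likewise $\mathcal H_K(\lambda)$ corresponds to the negative exponents. By reflection it suffices to treat the positive ones, which we list as $\beta_1(\lambda)\le\dots\le\beta_D(\lambda)$.

The map $\Phi_n(\lambda)=\mathcal F_0(\lambda)^*\cdots\mathcal F_{n-1}(\lambda)^*$ sends $f_n$ to $f_0$ on $\mathcal H_F(\lambda)$. On this space $\|f_{n-1}\|\le\|f_n\|$. The cocycle $(\mathcal F_n^*)^{-1}$ is log-integrable by (4.3) and (6.2), so its exponents are the $\beta_i$. Thus $n^{-1}\log\alpha_i(\Phi_n(\lambda))\to-\beta_i(\lambda)$. By (2.1), $\alpha_i(\Phi_n)\le\sqrt d$. Kingman's theorem, applied to exterior powers, gives
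$$n\sum_{i\le k}\beta_i(\lambda)\ \ge\ -\mathbf E\sum_{i\le k}\log\alpha_i(\Phi_n(\lambda))\qquad\text{for all }n,k.\tag{6.4}$$

List the positive velocities, with multiplicities $\dim\mathcal H^{\Delta_j}$, as $w_1\ge\dots\ge w_p>0$. Here $p\le h_+\le D$. Put $w_i=0$ for $p<i\le D$, with the convention $1/0=\infty$. We must prove that $\beta_i(\lambda)/\lambda\to1/w_i$.

*Step 1: $\beta_k(\lambda)\le\lambda/w_k$ for $k\le p$.* Let $\Gamma=\{v\ge w_k\}$, so that $\dim\mathcal H^\Gamma\ge k$. Take $f\in\mathcal H^\Gamma$ with $\|f\|_\infty=1$. By Lemma 6.1, after possibly changing the sign of $f$, it acts as the identity on a nonzero enclosure. Start the walk at $0$ with a density $\rho$ supported in this enclosure. Then $\operatorname{Tr}(\rho_tf_{X_t})=1$ at all times. Hence $M^f=1$, and $\Gamma$ occurs almost surely.

For $\tau>1/w_k$, (4.2) and (T1) give
$$\|\Phi_n(\lambda)f_n\|\ge\mathbb E_{0,\rho}e^{-\lambda T_n}\ge e^{-\lambda\tau n}\Big(1-d\,\mathbb P_{0,I/d}\big(\Gamma\cap\{T_n>\tau n\}\big)\Big).$$
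The last factor does not depend on $f$. It tends to one, because $T_n/n\to1/v<\tau$ on $\Gamma$. By Lemma 6.1, $f\mapsto f_n$ is an isometry on $\mathcal H^\Gamma$. The first formula in (2.2) now gives $\beta_k(\lambda)\le\lambda\tau$. Let $\tau\downarrow1/w_k$.

*Step 2: if $n\to\infty$ and $n\lambda\to L\in(0,\infty)$, then*
$$\limsup\alpha_k(\Phi_n(\lambda))\le\sqrt d\,e^{-L/w_k}.\tag{6.5}$$
The space $Y=\{f_0:f\in\mathcal H^{\{v>w_k\}}\}$ has dimension less than $k$. Take any $x_n\in\mathsf M$ with $\|x_n\|\le1$. By the second formula in (2.2), it suffices to show that every limit point of $\Phi_n(\lambda)x_n$ lies within operator-norm distance $e^{-L/w_k}$ of $Y$.

Pass to a further subsequence along which
$$g_m=\lim_n\mathcal F_m(0)^*\cdots\mathcal F_{n-1}(0)^*x_n$$
exists for every $m$. Then $g\in\mathcal H_F$ and $\|g\|_\infty\le1$.

Fix $\rho$ and put $\zeta_n=\operatorname{Tr}(\rho_{T_n}x_n)1_{\{T_n<\infty\}}$. For fixed $t$, we have $T_n>t$ for all large $n$. So the Markov property and (4.2) give
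$$\mathbb E_{0,\rho}[\zeta_n\mid\mathscr F_t]\longrightarrow\operatorname{Tr}(\rho_tg_{X_t})=\mathbb E_{0,\rho}[M^g\mid\mathscr F_t]\quad\text{almost surely}.$$
Since $|\zeta_n|\le1$, it follows that $\zeta_n\to M^g$ weakly in $L^2(\mathbb P_{0,\rho})$.

By Theorem 6.2, $e^{-\lambda T_n}$ converges almost surely to $e^{-L/v}$ on $\{v>0\}$ and to $0$ elsewhere. This convergence also holds in $L^2$. Therefore
$$\operatorname{Tr}(\rho\,\Phi_n(\lambda)x_n)=\mathbb E_{0,\rho}[e^{-\lambda T_n}\zeta_n]\longrightarrow\sum_{j:\,v_j>w_k}e^{-L/v_j}\operatorname{Tr}(\rho\,g_0^{\Delta_j})+\mathbb E_{0,\rho}[e^{-L/v}M^g;\,0<v\le w_k].$$
The matrix $\sum_{j:\,v_j>w_k}e^{-L/v_j}g_0^{\Delta_j}$ belongs to $Y$. The last term is at most $e^{-L/w_k}$ in absolute value, for every $\rho$. This proves (6.5).

*Step 3: conclusion.* Take $n=\lfloor L/\lambda\rfloor$ in (6.4). Since $-\log\alpha_i\ge-\frac12\log d$, Fatou's lemma and (6.5) give
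$$\liminf_{\lambda\downarrow0}\sum_{i\le k}\frac{\beta_i(\lambda)}\lambda\ \ge\ \sum_{i\le k}\frac1{w_i}-\frac{k\log d}{2L}.$$
Let $L\to\infty$. The case $k=p$, together with Step 1, gives $\beta_i/\lambda\to1/w_i$ for $i\le p$. If $p<D$, the case $k=p+1$ then gives $\beta_{p+1}/\lambda\to\infty$. The same holds for all later exponents, since they are larger. ∎

## 7. Examples

### 7.1. Diagonal transitions

Take $A_n=\operatorname{diag}(2,1)$, $C_n=\operatorname{diag}(1,2)$ and $B_n=H_n=0$. At $\lambda=0$, equation (4.1) decouples entrywise:

| Entry | Real dimension | Recurrence | Roots |
|---|---|---|---|
| $(1,1)$ | 1 | $4y_{n+1}-5y_n+y_{n-1}=0$ | $1,\ 1/4$ |
| $(2,2)$ | 1 | $y_{n+1}-5y_n+4y_{n-1}=0$ | $1,\ 4$ |
| $(1,2)$ | 2 | $2y_{n+1}-5y_n+2y_{n-1}=0$ | $2,\ 1/2$ |

Thus $(s,c,u)=(3,2,3)$ and $h=2$. Both middle exponents vanish, but $c=h$, so vertex $0$ is transient for every density. The criterion of Corollary 6.5 therefore fails for reducible walks. The velocities are $\pm3$, so the bound $q\le d$ is attained here.

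### 7.2. A random Hamiltonian

Let $A_n=A$ and $C_n=C$ be fixed invertible normal matrices, and let $B_n=0$. Let $(H_n)$ be any bounded stationary ergodic sequence for which the walk is irreducible. We claim that
$$v=\frac{\operatorname{Tr}A^*A-\operatorname{Tr}C^*C}{d},\tag{7.1}$$
and that vertex $0$ is recurrent if and only if this number is zero.

By normality, $\mathcal L$ annihilates the constant sequence $I$, so $\sum_m\Lambda_{0m}(t)I=I$. By stationarity,
$$\mathbf E\,\mathbb E_{0,I/d}\,\rho_t=\mathbf E\sum_n\Lambda_{n0}(t)(I/d)=\mathbf E\sum_n\Lambda_{0,-n}(t)(I/d)=I/d .$$
By (T2), $\mathbf E\,\mathbb E_{0,I/d}X_t/t$ equals the right side of (7.1), and $X_t/t$ is uniformly integrable for $t\ge1$. There is only one regime, so (7.1) follows. If $v\neq0$, Proposition 5.2 gives transience.

Now let $v=0$. Taking the trace in (4.1) shows that, for harmonic $f$,
$$J(f)=\operatorname{Tr}(A^*Af_{n+1})-\operatorname{Tr}(C^*Cf_n)$$
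does not depend on $n$. This nonzero functional vanishes on $E^s$, on $E^u$ and on $I$. Hence $c\ge2>h=1$, and Theorem 6.3 gives recurrence.

For instance, add $H_n=\eta_n\begin{bmatrix}0&1\\1&0\end{bmatrix}$ to the walk of Section 7.1, where $(\eta_n)$ is real, bounded and ergodic with $\mathbf P(\eta_0\ne0)>0$. A proper nonzero enclosure would consist of lines $V_n=A^nV_0$, equal to $\mathbb C(1,\pm1)$ whenever $\eta_n\ne0$. This cannot hold at two different vertices, so the walk is irreducible. By (7.1) it is **recurrent for every density, however weak or rare the Hamiltonian is.**

The weight matrices of [18] do not exist for this walk. They require each $\mathcal D_n$ to be similar to a Hermitian matrix, whereas $\mathcal D_n$ has the eigenvalues $-5\pm2i\eta_n$. The triple $(s,c,u)=(3,2,3)$ is the same as in Section 7.1. In formula (1.2), the change from transience to recurrence comes entirely from $h$ dropping from $2$ to $1$.

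## 8. Appendix

We recall the ergodic theorems used above; see [1, Chapter 3].

**Theorem 8.1 (Oseledets).** *Let $\theta$ be invertible and ergodic, and let $M(\omega)$ be invertible real $k\times k$ matrices with $\log^+\|M^{\pm1}\|$ integrable. Let $M^{(n)}$, $n\in\mathbb Z$, be the associated cocycle. There is a measurable equivariant splitting $\mathbb R^k=\bigoplus_\gamma E^\gamma(\omega)$, with deterministic exponents and dimensions, such that almost surely*
$$\lim_{n\to\pm\infty}\frac1n\log\|M^{(n)}y\|=\gamma\qquad\text{for all }y\in E^\gamma\setminus\{0\}.$$
*The exponents, counted with multiplicity, are the exponential growth rates of the singular values of $M^{(n)}$ as $n\to+\infty$.*

In particular, an orbit decays exponentially at $-\infty$ exactly when all its components have positive exponent. It grows at most subexponentially at $-\infty$ exactly when it has no component with negative exponent. The mirror statements hold at $+\infty$.

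**Theorem 8.2 (Kingman).** *If $\theta$ is ergodic, $a_{n+m}\le a_n+a_m\circ\theta^n$ and $\mathbf Ea_1^+<\infty$, then $a_n/n\to\inf_n\mathbf Ea_n/n$ almost surely.*

We use Birkhoff's theorem for nonnegative stationary sequences, which need not be integrable or ergodic. Their averages converge almost surely, in $[0,\infty]$, to the conditional mean given the invariant $\sigma$-field.
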